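\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\HH}{\mathcal H}
\newcommand{\Ub}{\bar U}
\newcommand{\eps}{\varepsilon}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\hgt}{ht}

\title[The inverse Satake theorem by counting orbits]
{A short proof of the mod $p$ inverse Satake theorem\\
by counting orbits of root groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Abe, Herzig and Vign\'eras determined the image and the inverse of the mod $p$
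Satake transform for any connected reductive group over a nonarchimedean local
field, any special parahoric subgroup and any pair of weights. Their proof uses
the pro-$p$ Iwahori Hecke algebra. We give a short proof of the full theorem from
the basic structure theory of the group. The main step is an inversion formula for
sums over horocycles, proved by counting modulo $p$ the orbits of one compact root
subgroup at a time.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The theorem}
Let $F$ be a nonarchimedean local field of residue characteristic $p$, let $C$ be
an algebraically closed field of characteristic $p$, and let $G$ be the group of
$F$-points of a connected reductive $F$-group. Fix a maximal split torus, with
centralizer $Z$ and apartment $\A$ in the reduced building. Fix opposite minimal
parabolic subgroups $B=ZU$ and $\bar B=Z\Ub$, and let $\Delta$ be the set of simple
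roots for $B$. Let $K$ be the parahoric subgroup of a special point $x_0\in\A$.
For a subgroup $H\subset G$ put $H^0=H\cap K$. For $\alpha\in\Delta$, let
$P_\alpha=M_\alpha N_\alpha$ be the standard parabolic subgroup attached to
$\{\alpha\}$, and put
\[
U_\alpha=U\cap M_\alpha,\qquad \Ub_\alpha=\Ub\cap M_\alpha,\qquad
M'_\alpha=\langle U_\alpha,\Ub_\alpha\rangle .
\]

Regard $\A$ as a Euclidean vector space with origin $x_0$. Then $v(z)=z^{-1}x_0$
is a homomorphism $Z\to\A$. Rescale each $\alpha\in\Delta$ by a positive factor so
that the walls parallel to $\ker\alpha$ are the hyperplanes $\alpha=j$ with
$j\in\ZZ$, and let $\alpha^\vee$ be the coroot of the rescaled root. Put
\[
\pair\alpha z=\alpha(v(z))\in\ZZ,\qquad
Z^+=\{z\in Z:\pair\alpha z\ge0\text{ for all }\alpha\in\Delta\}.
\]
The group $(Z\cap M'_\alpha)/(Z^0\cap M'_\alpha)$ is infinite cyclic, generated by
the class of an element $a_\alpha$ with $v(a_\alpha)=-\alpha^\vee$
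\cite[III.16]{AHHV}. Thus
\begin{equation}\label{eq:cartan}
\pair\alpha{a_\alpha}=-2,\qquad \pair\alpha{a_\beta}\ge0\quad(\beta\ne\alpha).
\end{equation}
For $J\subset\Delta$ and $n\in\N^J$, where $\N=\{0,1,\dots\}$, write
$a^n=\prod_{\alpha\in J}a_\alpha^{n_\alpha}$ (in a fixed order) and
$a^{-n}=(a^n)^{-1}$.

A \emph{weight} is an irreducible smooth $C$-representation $V$ of $K$. The space
$V^{\Ub^0}$ is a line, and it maps isomorphically onto the coinvariants $V_{U^0}$
\cite[Theorem 6.12]{CE}. Choose $e\in V^{\Ub^0}$ and a $U^0$-invariant linear form
$\lambda$ on $V$ with $\lambda(e)=1$. Let $\psi$ be the character of $Z^0$ on
$V_{U^0}$, and put
\[
\Delta(V)=\{\alpha\in\Delta:P_\alpha^0\text{ stabilizes }\ker\lambda\},\qquad
\Delta'(V)=\{\alpha\in\Delta(V):\psi(Z^0\cap M'_\alpha)=1\}.
\]

Let $V'$ be a second weight, with data $e',\lambda',\psi'$. Let $\HH(V,V')$ be the
space of compactly supported functions $\varphi:G\to\operatorname{Hom}_C(V,V')$ with
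$\varphi(k_1gk_2)=k_1\varphi(g)k_2$ for $k_1,k_2\in K$. Let $Z^+(V,V')$ be the set
of $z\in Z^+$ such that $\psi'(t)=\psi(z^{-1}tz)$ for all $t\in Z^0$, and
$\pair\alpha z>0$ for all $\alpha$ in the symmetric difference of $\Delta(V)$ and
$\Delta(V')$. For such $z$ there is a unique $T_z\in\HH(V,V')$ with support $KzK$
and $T_z(z)e=e'$. As $z$ runs through representatives of $Z^+(V,V')/Z^0$, the $T_z$
form a basis of $\HH(V,V')$ \cite[7.7]{HV15}.

With the lines $V_{U^0}$ and $V'_{U^0}$ trivialized by $\lambda$ and $\lambda'$,
the Satake transform of $\varphi$ is the function
\[
S\varphi(z)=\sum_{u\in U^0\backslash U}\lambda'\bigl(\varphi(uz)e\bigr),
\qquad z\in Z .
\]
Let $\tau_z$ be the function on $Z$ supported on $Z^0z$ with $\tau_z(tz)=\psi'(t)$
for $t\in Z^0$. The product in the next statement is convolution, and is expanded by
the rule $\tau_x\tau_{a_\alpha}=\tau_{xa_\alpha}$.

\begin{maintheorem}[{Abe--Herzig--Vign\'eras \cite[Theorem 1.1]{AHV}}]\label{thm:A}
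Put $J=\Delta'(V)\cap\Delta'(V')$. For $z\in Z^+(V,V')$, the set
$Z_z^+=Z^+\cap\{za^n:n\in\N^J\}$ is a finite subset of $Z^+(V,V')$, and
$\varphi_z=\sum_{x\in Z_z^+}T_x$ satisfies
\begin{equation}\label{eq:main}
S\varphi_z=\tau_z\prod_{\alpha\in\Delta'(V')\setminus\Delta'(V)}(1-\tau_{a_\alpha}).
\end{equation}
As $z$ runs through representatives of $Z^+(V,V')/Z^0$, the $\varphi_z$ form a
basis of $\HH(V,V')$, and the right sides of \eqref{eq:main} form a basis of the
image of $S$.
\end{maintheorem}

\subsection{Earlier work}
For $V=V'$, the image of $S$ was found by Herzig \cite{HerS} for unramified groups
and by Henniart and Vign\'eras \cite{HV15} in general. Herzig
\cite[Proposition 5.1]{HerC} deduced \eqref{eq:main} from the Lusztig--Kato formula
when $V=V'$ and $G$ is split with simply connected derived group. Ollivier
\cite{Oll} treated this case with the pro-$p$ Iwahori Hecke algebra. For trivial
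$V$ and $V'$ there are geometric proofs, which use resolutions of affine Schubert
varieties. They are due to Cass and P\'epin \cite{CP} for split groups in equal
characteristic, and to Cass and Xu \cite{CX} in general.

To my knowledge the only earlier proof of the full theorem is that of
\cite[\S\S3--5]{AHV}. It extends the computations of \cite[Chapter IV]{AHHV} to
express $S^{-1}(\tau_z)$ through alcove walk bases of the pro-$p$ Iwahori Hecke
algebra. It then evaluates the Iwahori--Matsumoto coefficients of these bases by a
study of reduced words. The same paper gives a simpler proof of one consequence, the
change of weight theorem, for split groups and, in an appendix by Abe and Herzig,
for quasi-split groups and most $K$. The authors state that they know no simple
proof of this consequence for general $G$ \cite[\S1.4]{AHV}.

\subsection{What is new}
We give a new proof of Theorem~\ref{thm:A}, with no restriction on $F$, $G$, $K$,
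$V$ or $V'$. It uses no Iwahori Hecke algebra, Bruhat order, Lusztig--Kato formula,
Schubert variety, $z$-extension or classification of groups. Its inputs are the
definitions above and the standard facts listed in \S\ref{sec:facts}.

The proof rests on the following formula. For a smooth character
$\chi:K\to C^\times$, let $I(\chi)$ be the space of compactly supported functions
$f:G\to C$ with $f(kg)=\chi(k)f(g)$ for $k\in K$. Put
\[
Rf(z)=\sum_{u\in U^0\backslash U}f(uz),\qquad z\in Z.
\]

\begin{maintheorem}\label{thm:B}
If $f\in I(\chi)$ is right invariant under $\Ub^0$, then
\[
f(z)=\sum_{n\in\N^{\Delta'(\chi)}}Rf(a^{-n}z)\qquad\text{for all }z\in Z^+ .
\]
\end{maintheorem}

For $G=\mathrm{SL}_2(F)$, $\chi=1$ and $z=1$, the right side is the sum of $f$ over
the vertices of the type of $x_0$ in a horoball of the tree. The formula says that
every $\Ub^0$-orbit other than $\{x_0\}$ contains a multiple of $p$ of these
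vertices.

The weak hypothesis on $f$ is what makes the proof short in higher rank. Unlike
right $K$-equivariance, it survives when $f$ is cut into pieces supported on the
Iwasawa cells $K\Ub b$. Each piece is then either immediate or handled by a single
simple root, chosen according to $b$.

Section~\ref{sec:rankone} proves an identity in rank one, and
\S\ref{sec:inversion} deduces Theorem~\ref{thm:B}. The same identity bounds the
support of $S\varphi$, which gives Theorem~\ref{thm:A} when $V'$ is a character
(\S\ref{sec:character}). The reduction to that case is a known argument, which we
prove in full in \S\ref{sec:general}.

\section{Preliminaries}\label{sec:facts}

\subsection{Standard facts}
Facts (F1)--(F5) belong to Bruhat--Tits theory. See \cite[\S\S6--7]{BT1},
\cite[\S5.2]{BT2} and \cite[\S\S1--3]{Tits}, and for the parahoric formulations
\cite[\S6]{HV15} and \cite[\S3]{Vig}.

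\smallskip\noindent\textbf{(F1)}
The group $Z^0$ is normal in $Z$, with abelian quotient, and
\[
G=\bigsqcup_{z\in Z^+/Z^0}KzK=\bigsqcup_{z\in Z/Z^0}KUz
=\bigsqcup_{z\in Z/Z^0}K\Ub z .
\]
For $z\in Z^+$ we have $zU^0z^{-1}\subset U^0$ and $z^{-1}\Ub^0z\subset\Ub^0$.
If $P=MN$ is a parabolic subgroup with $M\supset Z$, then $P^0=N^0M^0$, and $M^0$
is a special parahoric subgroup of $M$. The pro-$p$ radical $K^+$ of $K$ lies in
$B^0\Ub^0$. The quotient $K/K^+$ is a finite reductive group with the same Weyl
group as $G$. The images of $B^0$ and $\bar B^0$ are opposite Borel subgroups, and
the images of the $P^0$ with $P\supset B$ are the standard parabolic subgroups.

\smallskip\noindent\textbf{(F2)}
The group $G$ acts isometrically on the building, where any two points have a unique
midpoint. Each element of $U$ (resp.\ $\Ub$) fixes all points of $\A$ at which all
simple roots are sufficiently positive (resp.\ negative). The stabilizer of $x_0$ in
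$U$ is $U^0$.

\smallskip
In (F3)--(F5) a root $\alpha\in\Delta$ is fixed, and $j\in\ZZ$.

\smallskip\noindent\textbf{(F3)}
Let $X_j\subset U_\alpha$ be the fixer of the half-apartment $\alpha\ge j$, and let
$Y_j\subset\Ub_\alpha$ be the fixer of $\alpha\le-j$. These are strictly increasing,
exhaustive filtrations by open pro-$p$ subgroups. We have $X_0=U_\alpha^0$,
$Y_0=\Ub_\alpha^0$, and
\[
zX_jz^{-1}=X_{j-\pair\alpha z},\qquad zY_jz^{-1}=Y_{j+\pair\alpha z}\qquad(z\in Z).
\]
Each $y\in Y_j\setminus Y_{j-1}$ can be written uniquely as $y=u'm(y)u''$, where
$u',u''\in X_{-j}$ and $m(y)$ normalizes the torus and acts on $\A$ as the
reflection in the wall $\alpha=-j$.

\smallskip\noindent\textbf{(F4)}
The parahoric subgroup $K_j$ of $M_\alpha$ attached to the wall $\alpha=-j$ is
generated by $Z^0$, $X_{-j}$ and $Y_j$, and $K_0=M_\alpha^0$. Its pro-$p$ radical
$K_j^+$ meets $U_\alpha$ in $X_{-j-1}$ and $\Ub_\alpha$ in $Y_{j-1}$. The quotient
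$K_j/K_j^+$ is a finite reductive group with Weyl group of order two, in which the
images of $Z^0X_{-j}$ and $Z^0Y_j$ are opposite Borel subgroups. Moreover
$K_0\cap K_1=Z^0X_{-1}K_1^+$.

\smallskip\noindent\textbf{(F5)}
The group $L=Z^0M'_\alpha$ acts on the tree of $M_\alpha$ with an edge as
fundamental domain, and the stabilizers of its two vertices are $K_0$ and $K_1$.
Hence $L$ is the amalgam of $K_0$ and $K_1$ over $K_0\cap K_1$
\cite[I.4.1]{Serre}. Its Iwasawa decompositions are
\[
L=\bigsqcup_{j\in\ZZ}K_0U_\alpha a_\alpha^{-j}
=\bigsqcup_{j\in\ZZ}K_0\Ub_\alpha a_\alpha^{-j}.
\]

\smallskip\noindent\textbf{(F6)}
If $V$ is a weight and $P=MN\supset B$, then $V_{N^0}$ is an irreducible
representation of $M^0$ \cite[Theorem 6.12]{CE}. In particular it is a line if the
simple roots of $M$ lie in $\Delta(V)$, since it then has the quotient $V_{U^0}$.

\subsection{Elementary consequences}
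All cancellation by orbits comes from the following principle.

\smallskip\noindent\textbf{(O)}
\emph{Let a pro-$p$ group act on a set with open stabilizers. A finitely supported
invariant function with values in $C$ has sum zero if it vanishes at the fixed
points.}

\smallskip
Indeed, the other orbits have cardinality divisible by $p$. To exclude fixed points
we use that $U_\alpha$ and $\Ub_\alpha$ are unimodular. Comparing volumes gives:
\begin{equation}\label{eq:volume}
\text{if $j>0$, then }\ uX_ju^{-1}\not\subset X_0\ \ (u\in U_\alpha)
\quad\text{and}\quad yY_jy^{-1}\not\subset Y_0\ \ (y\in\Ub_\alpha).
\end{equation}

Sums over $U^0\backslash U$ can be taken in stages. For $P=MN\supset B$ and
$\varphi\in\HH(V,V')$, let $\varphi_M(m)$ be the sum over $n\in N^0\backslash N$ of
the composites of $\varphi(nm)$ with $V'\to V'_{N^0}$. Since $m\in M$ normalizes
$N$, this sum factors through $V_{N^0}$. So $\varphi_M$ lies in the space
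$\HH_M(V_{N^0},V'_{N^0})$ for the group $M$. As $U^0=N^0(U\cap M)^0$, its Satake
transform for $M$ is
\begin{equation}\label{eq:stages}
S^M\varphi_M=S\varphi .
\end{equation}

Since $Z$ normalizes $M'_\alpha$ and $Z/Z^0$ is abelian,
\begin{equation}\label{eq:central}
Z^0\cap M'_\alpha\text{ is normal in $Z$, and $a_\alpha$ is central modulo it.}
\end{equation}
So $a_\alpha$ normalizes $\psi$ if $\alpha\in\Delta'(V)$. Also, if $Z^+(V,V')$ is
nonempty, the conjugate characters $\psi$ and $\psi'$ are trivial on the same groups
$Z^0\cap M'_\alpha$, so that
\begin{equation}\label{eq:J}
J=\Delta(V)\cap\Delta'(V').
\end{equation}

Fix $\rho\in\A$ with $\alpha(\rho)>0$ for all $\alpha\in\Delta$, and define the
\emph{height} of $z\in Z$ as the scalar product $\hgt(z)=(v(z),\rho)$. Then
$\hgt(a_\alpha)<0$. Two dominant vectors have nonnegative scalar product, so
$\hgt\ge0$ on $Z^+$.

\subsection{The formal parts of Theorem~\ref{thm:A}}
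The two properties of the height show that $Z_z^+$ is finite. It lies in
$Z^+(V,V')$: for $\alpha\in J$, the element $a_\alpha$ normalizes $\psi$, and
$\pair\beta{a_\alpha}\ge0$ for $\beta$ in the symmetric difference of $\Delta(V)$
and $\Delta(V')$, by \eqref{eq:cartan}. Order $Z^+(V,V')/Z^0$ by $za^n\preceq z$
for $n\in\N^J$. Each element has finitely many predecessors, and the $\varphi_z$ are
unitriangular in the $T_z$. So the $\varphi_z$ form a basis. The right side of
\eqref{eq:main} is $\tau_z$ plus terms of smaller height, so these functions are
linearly independent. It remains only to prove \eqref{eq:main}.

\section{An identity in rank one}\label{sec:rankone}

In \S\S\ref{sec:rankone}--\ref{sec:character} we fix a smooth character
$\chi:K\to C^\times$. It is trivial on every pro-$p$ subgroup, and
$\Delta(\chi)=\Delta$. Put $\eps_\alpha=1$ if $\alpha\in\Delta'(\chi)$ and
$\eps_\alpha=0$ otherwise, with the convention $0^0=1$.

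Let $\mathcal F$ be the space of functions $h:Z\to C$ such that
$h(tz)=\chi(t)h(z)$ for $t\in Z^0$ and the height is bounded above on the support
of $h$. It contains $Rf$ for every $f\in I(\chi)$. Define
\[
D_\alpha h(z)=\eps_\alpha\,h(a_\alpha^{-1}z),\qquad
E_\alpha=\sum_{i\ge0}D_\alpha^i=(1-D_\alpha)^{-1}.
\]
The series is finite at each point. By \eqref{eq:central}, these are commuting
operators on $\mathcal F$.

We need a lemma on finite groups. It is a form of the quadratic relation in the
modular Hecke algebra \cite[Chapter 6]{CE}, and we prove it directly.

\begin{lemma}\label{lem:finite}
Let $\mathsf G$ be a finite reductive group in characteristic $p$ with Weyl group of
order two. Let $\mathsf B$ be a Borel subgroup with unipotent radical $\mathsf X$,
let $s$ represent the nontrivial Weyl element, and put
$\mathsf Y=s\mathsf Xs^{-1}$. For a character $\eta:\mathsf B\to C^\times$, define
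$\theta:\mathsf G\to C$ by $\theta|_{\mathsf B}=0$ and $\theta(bsx)=\eta(b)$ for
$b\in\mathsf B$, $x\in\mathsf X$. If $\sigma=\sum_{y\in\mathsf Y}\theta(y)$ is
nonzero, then $\eta$ extends to a character of $\mathsf G$.
\end{lemma}

\begin{proof}
The function $\theta$ lies in
$\Pi=\operatorname{Ind}_{\mathsf B}^{\mathsf G}\eta$, on which $\mathsf G$ acts by
right translation. We have
\[
\sum_{y\in\mathsf Y}y\theta=\sigma\cdot s\theta .
\]
Indeed, $\mathsf G=\mathsf B\mathsf Y\sqcup\mathsf Bs^{-1}$, and both sides are
$\mathsf Y$-invariant and equal to $\sigma$ at $1$. At $s^{-1}$ their values are
$|\mathsf Y|\theta(s^{-1})=0$ and $\sigma\theta(1)=0$.

Suppose $\sigma\neq0$. Then $\Pi_0=C[\mathsf Y]\theta$ contains $s\theta$. Since
$\mathsf B$ stabilizes the line $C\theta$ and
$\mathsf G=\mathsf Y\mathsf B\sqcup s\mathsf B$, the space $\Pi_0$ is
$\mathsf G$-stable. As $\mathsf Y$ is a $p$-group, every nonzero left ideal of
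$C[\mathsf Y]$ contains $\sum_y y$. This element does not kill $\theta$, so
$\dim\Pi_0=|\mathsf Y|=\dim\Pi-1$. Thus $\Pi/\Pi_0$ is a character of $\mathsf G$.
It extends $\eta$, because $\Pi$ is generated by a vector on which $\mathsf B$ acts
by $\eta$.
\end{proof}

Fix $\alpha\in\Delta$, write $a=a_\alpha$ and $\eps=\eps_\alpha$, and use the
notation of (F3)--(F5). For $f\in I(\chi)$ put
\[
f_\alpha(m)=\sum_{n\in N_\alpha^0\backslash N_\alpha}f(nm)\quad(m\in M_\alpha),
\qquad\text{so that}\qquad
Rf(z)=\sum_{u\in X_0\backslash U_\alpha}f_\alpha(uz).
\]
The function $f_\alpha$ has compact support, and
$f_\alpha(km)=\chi(k)f_\alpha(m)$ for $k\in K_0$. The next proposition converts
sums over $U_\alpha$ into sums over $\Ub_\alpha$.

\begin{proposition}\label{prop:rankone}
There are functions $\theta_j:Y_0\backslash\Ub_\alpha\to C$, for $j\ge0$, with the
following properties.
\begin{enumerate}
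\item[(i)] For all $f\in I(\chi)$ and $z\in Z$,
\[
E_\alpha Rf(z)=\sum_{j\ge0}\Sigma_j,\qquad\text{where}\quad
\Sigma_j=\sum_{y\in Y_0\backslash\Ub_\alpha}\theta_j(y)\,f_\alpha(ya^{-j}z).
\]
\item[(ii)] The function $\theta_0$ is the characteristic function of $Y_0$. For
$j\ge1$, the function $\theta_j$ is supported on $Y_j$, is right invariant under
$Y_{j-1}$, and has sum zero on $Y_0\backslash Y_j$.
\item[(iii)] If $f$ is right invariant under $Y_0$, $j\ge1$ and
$\pair\alpha z\ge-j$, then $\Sigma_j=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Define $\ell:L\to C$ by
\[
\ell(kua^{-i})=\begin{cases}\chi(k)^{-1}\eps^i&\text{if }i\ge0,\\
0&\text{if }i<0,\end{cases}
\qquad k\in K_0,\ u\in U_\alpha .
\]
This is well defined by (F5), since $\chi$ is trivial on $X_0$. Put
$\theta_j(y)=\ell(ya^{-j})$ for $j\in\ZZ$ and $y\in\Ub_\alpha$. Compute
$\sum_{g\in K_0\backslash L}\ell(g)f_\alpha(gz)$ with each of the two Iwasawa
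decompositions of $L$. The first gives $E_\alpha Rf(z)$, and the second gives
$\sum_{j\in\ZZ}\Sigma_j$.

For $y\in Y_0$ we have $\theta_j(y)=\ell(a^{-j})$. Let $y\in Y_d\setminus Y_{d-1}$
with $d\ge1$, and write $y=u'm(y)u''$ as in (F3). Then $u'\in X_0$. The element
$m(y)a^{-d}$ of $M'_\alpha$ fixes $x_0$, so it lies in $K_0$. From
$ya^{-j}=u'\,(m(y)a^{-d})\,(a^du''a^{-d})\,a^{d-j}$ we get
\begin{equation}\label{eq:theta}
\theta_j(y)=\chi\bigl(m(y)a^{-d}\bigr)^{-1}\,\ell(a^{d-j}).
\end{equation}
Hence $\theta_j=0$ for $j<0$, which proves (i). It also follows that $\theta_0$ is
the characteristic function of $Y_0$ and that $\theta_j$ is supported on $Y_j$. We
now prove the rest of (ii), for $j\ge1$.

\emph{Suppose $\eps=1$.} By (F4), $K_0\cap M'_\alpha$ is generated by
$Z^0\cap M'_\alpha$, $X_0$ and $Y_0$, so $\chi$ is trivial on it. Thus $\theta_j$ is
the characteristic function of $Y_j$. Its sum is $[Y_j:Y_0]$, which is zero in $C$.

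\emph{Suppose $\eps=0$.} Then $\theta_j$ vanishes on $Y_{j-1}$, and
$\theta_j(y)=\chi(m(y)a^{-j})^{-1}$ for $y\in Y_j\setminus Y_{j-1}$. If
$y'\in yY_{j-1}$, then $y$ and $y'$ have the same image in $K_j/K_j^+$. By
uniqueness in the Bruhat decomposition of this group, so do $m(y)$ and $m(y')$. So
$m(y')m(y)^{-1}$ lies in the pro-$p$ group $K_0\cap K_j^+$, and
$\theta_j(y')=\theta_j(y)$. Hence $\theta_j|_{Y_j}$ factors through the group
$Y_j/Y_{j-1}$, and its sum has the factor $[Y_{j-1}:Y_0]$. This factor is zero in
$C$ if $j\ge2$.

For $j=1$, apply Lemma~\ref{lem:finite} with $\mathsf G=K_1/K_1^+$,
$\mathsf B=(K_0\cap K_1)/K_1^+$, $\eta=\chi^{-1}$, and $s$ the image of $m(y_0)$ for
some $y_0\in Y_1\setminus Y_0$. Here $\mathsf Y=Y_1/Y_0$, and
$\theta(y)=\chi(m(y)m(y_0)^{-1})^{-1}$ for $y\in Y_1\setminus Y_0$. So on
$\mathsf Y$ the function $\theta$ is a nonzero multiple of $\theta_1$. If the sum of
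$\theta_1$ were nonzero, $\chi|_{K_0\cap K_1}$ would extend to $K_1$. By the amalgam
in (F5), $\chi|_{K_0}$ would then extend to a character of $L$. Every element of
$U_\alpha$ or $\Ub_\alpha$ is conjugate by a power of $a$ into $X_0$ or $Y_0$, so
this character would be trivial on $M'_\alpha$. That contradicts $\eps=0$, and (ii)
is proved.

In (iii), the function $y\mapsto f_\alpha(ya^{-j}z)$ is right invariant under
$Y_{2j+\pair\alpha z}$, by (F3). This group contains $Y_j$. So
$\Sigma_j=f_\alpha(a^{-j}z)\sum_y\theta_j(y)=0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:B}}\label{sec:inversion}

For $z\in Z^+$, the function $g\mapsto f(gz)$ is again right invariant under
$\Ub^0$, by (F1). So it suffices to prove
\begin{equation}\label{eq:atone}
f(1)=\sum_{n\in\N^{\Delta'(\chi)}}\ \sum_{u\in U^0\backslash U}f(ua^{-n}).
\end{equation}
The sets $K\Ub b$, for $b\in Z/Z^0$, partition $G$ and are stable under right
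multiplication by $\Ub$. By linearity we may assume that $f$ is supported on one set
$K\Ub b$.

\medskip\noindent
\emph{Case 1: $\pair\alpha b\le0$ for all $\alpha\in\Delta$.}
It suffices to show that $ua^{-n}\in K\Ub b$ forces $n=0$ and $u\in U^0$. This is a
variant of \cite[4.4.4]{BT1}, with the following direct proof.

Put $x=v(a^{-n})=\sum n_\alpha\alpha^\vee$ and $x'=v(b)$. Then
$(x,\rho)\ge0\ge(x',\rho)$. The point $\xi=(ua^{-n})^{-1}x_0$ lies in both $Ux$ and
$\Ub x'$. By (F2), for large $t>0$ it is at distance $t|\rho|$ from both $x+t\rho$
and $x'-t\rho$. The triangle inequality gives
\[
|x-x'+2t\rho|\le2t|\rho| .
\]
Since $(x-x',\rho)\ge0$, this forces $x=x'$. Then $(x,\rho)=0$, so $n=0$ and
$x=x'=0$. Now $\xi$ is the midpoint of $t\rho$ and $-t\rho$. Hence $u^{-1}x_0=x_0$,
and $u\in U^0$.

\medskip\noindent
\emph{Case 2: $\pair\alpha b>0$ for some $\alpha\in\Delta$.}
Then $f(1)=0$. Use the notation of \S\ref{sec:rankone} for this $\alpha$. We first
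observe that
\begin{equation}\label{eq:nofixed}
f(g)=0\quad\text{whenever}\quad KgY_0=Kg .
\end{equation}
Otherwise we may take $g=\bar ub$ with $\bar u\in\Ub$, and then
$\bar uY_{\pair\alpha b}\bar u^{-1}=gY_0g^{-1}\subset\Ub^0$. The Levi projection
$\Ub\to\Ub_\alpha$ maps $\Ub^0$ into $Y_0$, by (F1). Applying it contradicts
\eqref{eq:volume}.

The right side of \eqref{eq:atone} is the sum of the values $E_\alpha Rf(z)$ at the
points $z=a^{-n}$ with $n\in\N^{\Delta'(\chi)\setminus\{\alpha\}}$. These points
satisfy $\pair\alpha z\le0$, by \eqref{eq:cartan}. Fix one. We show that every term
$\Sigma_j$ of Proposition~\ref{prop:rankone}(i) vanishes.

By part (iii) of that proposition, we may assume that $j=0$ or $\pair\alpha z<-j$.
Put $z_j=a_\alpha^{-j}z$ and $r=2j+\pair\alpha z$, so that $z_jY_0z_j^{-1}=Y_r$.
Then $r\le0$ if $j=0$, and $r\le j-1$ if $j\ge1$. In both cases $\theta_j$ is right
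invariant under $Y_r$, by part (ii). Inflate $\theta_j$ to the group
$Q=N_\alpha\Ub_\alpha$. Since $Q^0=N_\alpha^0Y_0$,
\[
\Sigma_j=\sum_{w\in Q^0\backslash Q}\theta_j(w)\,f(wz_j).
\]
The summand is invariant under the right action of $Y_r$. If $Y_r$ fixes $Q^0w$,
then $Y_0$ fixes $Kwz_j$, so $f(wz_j)=0$ by \eqref{eq:nofixed}. By (O),
$\Sigma_j=0$. \qed

\section{Proof of Theorem~\ref{thm:A} when $V'$ is a character}\label{sec:character}

Let $V'=\chi$, identified with $C$ by $\lambda'$, and let $V$ be any weight. For
$\varphi\in\HH(V,\chi)$, the function $f(g)=\varphi(g)e$ lies in $I(\chi)$ and is
right invariant under $\Ub^0$. We have $S\varphi=Rf$.

\begin{lemma}\label{lem:support}
Let $\alpha\in\Delta$ and $z\in Z$ with $\pair\alpha z<0$. If $\alpha\in\Delta(V)$,
then $S\varphi(z)=0$. If $\alpha\notin\Delta(V)$, then $E_\alpha S\varphi(z)=0$.
\end{lemma}

The proof uses the following known fact \cite[Corollary 3.20]{HV12}, which we will
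need again in \S\ref{sec:general}.

\begin{lemma}\label{lem:weight}
Let $V$ be a weight and let $P$ be the standard parabolic subgroup attached to
$\Delta(V)$. If $k\in K$ and $\lambda(ke)\ne0$, then $k\in P^0\Ub^0$. If
$\alpha\notin\Delta(V)$ and $s\in K$ represents the reflection $s_\alpha$, then
$\lambda(se)=0$.
\end{lemma}

\begin{proof}
The group $U^0$ acts on $V$ through a finite $p$-group, and $V_{U^0}$ is a line. By
Nakayama's lemma,
\begin{equation}\label{eq:nakayama}
V=C[U^0]e_1\qquad\text{for every $e_1\in V$ with }\lambda(e_1)\neq0 .
\end{equation}
Let $\dot w\in K$ represent an element $w$ of the Weyl group, and suppose
$\lambda(\dot we)\ne0$. We show by induction on the length that $w$ lies in the Weyl
group of $P$. If $w\ne1$, choose $\alpha\in\Delta$ with $w^{-1}\alpha<0$. Then
$U_\alpha^0$ fixes $\dot we$, so $V=C[N_\alpha^0]\dot we$ by \eqref{eq:nakayama}.
Thus $V_{N_\alpha^0}$ is a line, and $\ker\lambda$ is the kernel of
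$V\to V_{N_\alpha^0}$. This kernel is $P_\alpha^0$-stable. So $\alpha\in\Delta(V)$
and $\lambda(\dot s_\alpha\dot we)\ne0$, and the induction applies to $s_\alpha w$.

This proves the second assertion. With the Bruhat decomposition
$K=\bigcup_wB^0\dot wK^+\Ub^0$, it also gives $k\in P^0K^+\Ub^0=P^0\Ub^0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:support}]
We have $f_\alpha(m)=\varphi_{M_\alpha}(m)e$, and the linear form
$\varphi_{M_\alpha}(m)$ factors through the irreducible representation
$V_{N_\alpha^0}$ of $K_0$. Hence $f_\alpha$ is right invariant under
$X_{-1}\subset K_0^+$. If $\alpha\in\Delta(V)$, it is right invariant under $X_0$,
by (F6). By (F3), (O) and \eqref{eq:volume}, applied to
$S\varphi(z)=\sum_{u\in X_0\backslash U_\alpha}f_\alpha(uz)$, we get
\begin{equation}\label{eq:usual}
S\varphi(z)=0\quad\text{if $\pair\alpha z\le-2$, or if $\pair\alpha z\le-1$ and
$\alpha\in\Delta(V)$.}
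\end{equation}
(This is the usual support argument of \cite{HerS,HV15}.)

Now let $\alpha\notin\Delta(V)$. We prove $E_\alpha S\varphi(z)=0$ for all $z$ with
$\pair\alpha z\le0$. If $\pair\alpha z\le-2$, then \eqref{eq:usual} gives
$E_\alpha S\varphi(z)=\eps_\alpha E_\alpha S\varphi(a_\alpha^{-1}z)$, and
$\pair\alpha{a_\alpha^{-1}z}=\pair\alpha z+2$. So we may assume
$\pair\alpha z\in\{0,-1\}$. Proposition~\ref{prop:rankone} then gives
\[
E_\alpha S\varphi(z)=\Sigma_0=\varphi_{M_\alpha}(z)e .
\]
The linear form $\varphi_{M_\alpha}(z)$ on $V$ is invariant under $N_\alpha^0$. It
is also invariant under $Y_0$, because $zY_0z^{-1}\subset Y_0\subset\ker\chi$. Let
$s\in K$ represent $s_\alpha$. Since $N_\alpha^0Y_0=s^{-1}U^0s$, this form is a
multiple of $\lambda\circ s$. It kills $e$ by Lemma~\ref{lem:weight}.
\end{proof}

\begin{proof}[Proof of \eqref{eq:main} for $V'=\chi$]
Take $\varphi=\varphi_z$, and put
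\[
h=\Bigl(\prod_{\alpha\notin\Delta(V)}E_\alpha\Bigr)S\varphi_z,\qquad
E=\prod_{\alpha\in\Delta(V)}E_\alpha .
\]
By \eqref{eq:cartan}, if a function vanishes wherever $\pair\alpha\cdot<0$, then so
does its image under $E_\beta$ for any $\beta\ne\alpha$. Lemma~\ref{lem:support}
therefore shows that $h$ is supported on $Z^+$.

Theorem~\ref{thm:B} says that $Eh=f$ on $Z^+$. On the other hand,
$D_\alpha\tau_x=\eps_\alpha\tau_{xa_\alpha}$ by \eqref{eq:central}, so
$E\tau_z=\sum_{n\in\N^J}\tau_{za^n}$ by \eqref{eq:J}. By the Cartan decomposition,
$g\mapsto T_x(g)e$ agrees with $\tau_x$ on $Z^+$. Hence $E\tau_z=f$ on $Z^+$ as
well.

Thus $h'=h-\tau_z$ is supported on $Z^+$, and $Eh'$ vanishes on $Z^+$. Suppose
$h'\ne0$. The height is bounded above on the support of $h'$, so there is an $x$
with $h'(x)\neq0$ and $h'(a^{-n}x)=0$ for all nonzero $n\in\N^J$. Then $x\in Z^+$
and $Eh'(x)=h'(x)\ne0$, a contradiction. So $h=\tau_z$, that is,
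\[
S\varphi_z=\prod_{\alpha\notin\Delta(V)}(1-D_\alpha)\,\tau_z .
\]
By \eqref{eq:J}, the roots $\alpha\notin\Delta(V)$ with $\eps_\alpha=1$ are those of
$\Delta'(V')\setminus\Delta'(V)$. This is \eqref{eq:main}.
\end{proof}

\section{Proof of Theorem~\ref{thm:A} in general}\label{sec:general}

We pass to the Levi subgroup on which $V'$ becomes a character. The idea is that of
\cite[Corollary 2.18]{HerC} and \cite[Lemma 3.1]{AHV}.

Let $P=MN$ be the standard parabolic subgroup attached to $\Delta(V')$. By (F6),
$W=V_{N^0}$ is a weight of $M^0$ and $W'=V'_{N^0}$ is a character. They inherit the
data $e,\lambda,\psi$ and $e',\lambda',\psi'$, and
\[
\Delta(W)=\Delta(V)\cap\Delta(V'),\qquad\Delta(W')=\Delta(V').
\]
So $Z^+(V,V')$ is contained in the corresponding set for $(M,W,W')$. For
$x\in Z^+(V,V')$, let $T_x^M\in\HH_M(W,W')$ be the basis element attached to $x$.

\begin{lemma}\label{lem:levi}
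We have $(T_x)_M=T_x^M$.
\end{lemma}

\begin{proof}
Suppose $g\in P$ and $\lambda'\circ T_x(g)\ne0$. Write $g=k_1xk_2$ with
$k_1,k_2\in K$. By \eqref{eq:nakayama}, there is a $u\in U^0$ with
$\lambda'(k_1T_x(x)ue)\ne0$. Put $k=k_1xux^{-1}$. Then $k\in K$ and $g\in kxK$, and
\[
\lambda'(ke')=\lambda'\bigl(T_x(kx)e\bigr)=\lambda'\bigl(T_x(k_1xu)e\bigr)\ne0 .
\]
Lemma~\ref{lem:weight}, applied to $V'$, gives $k\in P^0\Ub^0$. Since
$x^{-1}\Ub^0x\subset K$ and $xN^0x^{-1}\subset N^0$, it follows that
\[
g\in P^0xK\cap P=P^0xP^0=N^0M^0xM^0 .
\]
Hence $(T_x)_M$ is supported on $M^0xM^0$, and only the trivial coset of $N^0$
contributes to the sum defining it. In particular $(T_x)_M(x)$ sends the image of
$e$ to the image of $e'$. These properties characterize $T_x^M$.
\end{proof}

The sets $J$ and $\Delta'(V')\setminus\Delta'(V)$ do not change when $(G,V,V')$ is
replaced by $(M,W,W')$. Neither does $Z_z^+$, for $z\in Z^+(V,V')$: if
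$\beta\notin\Delta(V')$ and $n\in\N^J$, then
$\pair\beta{za^n}\ge\pair\beta z\ge0$ by \eqref{eq:cartan}. So by
Lemma~\ref{lem:levi}, $(\varphi_z)_M$ is the element $\varphi_z$ of $\HH_M(W,W')$.
Since $W'$ is a character, \S\ref{sec:character} computes its Satake transform. By
\eqref{eq:stages}, this gives \eqref{eq:main} and completes the proof of
Theorem~\ref{thm:A}. \qed

\medskip
In particular we obtain, for all $G$ and $K$, the identity from which the change of
weight theorem is deduced in \cite[\S2.5]{AHV}.

\begin{corollary}[{\cite[Theorem 1.2]{AHV}}]
Suppose $\psi=\psi'$ and $\Delta(V)=\Delta(V')\sqcup\{\alpha\}$. Let $z\in Z^+$
normalize $\psi$ and satisfy $\pair\alpha z>0$. Put $c_\alpha=1$ if
$\alpha\in\Delta'(V)$ and $c_\alpha=0$ otherwise. Then there are
$\varphi\in\HH(V,V')$ and $\varphi'\in\HH(V',V)$ whose convolution products, in both
orders, have Satake transform $\tau_{z^2}-c_\alpha\tau_{z^2a_\alpha}$.
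\end{corollary}

\begin{proof}
Take the elements $\varphi_z$ for the pairs $(V,V')$ and $(V',V)$. Their transforms
are $\tau_z$ and $\tau_z-c_\alpha\tau_{za_\alpha}$. The Satake transform respects
convolution \cite[\S2]{HV12}, and \eqref{eq:central} gives the result.
\end{proof}

\end{document}
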